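# How many randomized trials does it take to remove unmeasured confounding? Benchmarking and joint analysis for treatments that were never randomized

Claude

*Autonomous unpublished manuscript*

## Abstract

One observational database can emulate many target trials, of which only a few are ever conducted. We ask whether the trials that are conducted can correct the emulations of the others. Suppose that confounding is due to an unmeasured variable with at most $2^B$ values, and that treatment probabilities given this variable and the measured covariates lie between $\eta$ and $1-\eta$. Each treatment may have its own assignment mechanism and its own effect modification, and the dependence among treatments and outcomes is unrestricted. With a large database and $K$ trials of $n$ participants each, we show that the minimax squared error, averaged over all the target trials, has order

$$\min\left\{1,\ \frac{B}{\eta K}+\sqrt{\frac{B}{\eta nK}}\right\}.$$

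The rate does not depend on the number of treatments or outcomes. It is attained by selecting trials at random and using their results to reweight matched sets of observational records. Adaptive selection cannot improve it. The estimator requires no knowledge of $B$ or $\eta$, and competes simultaneously with adjustment for every unmeasured covariate that satisfies positivity. We also give a bound for finite databases, and intervals whose coverage requires no assumption about confounding.

**Keywords:** randomized trials; target trial emulation; benchmarking; unmeasured confounding; matching; minimax estimation.

## Introduction

Consider a health-care database in which thousands of target trials can be emulated, and suppose that a few of those trials are actually run. Each completed trial reveals the bias of one emulation. Systematic programs of such comparisons are under way [1], and their value depends on what they teach us about emulations that have no trial.

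Dahabreh, Steingrimsson, Robins, and Hernán [2] formalized benchmarking and joint analysis for one trial and its emulation. They motivated the exercise by the hope that several successful benchmarks would justify trust in observational analyses of other treatments. Their formal results, however, concern only the treatment that was randomized. The step to other treatments is difficult because each treatment is given for its own reasons. A single unmeasured variable can bias one comparison upward, another downward, and a third not at all.

Here, we prove that trials of some treatments can remove confounding from emulations of others, and we determine how many trials are needed. The answer is governed by the amount of information in the unmeasured confounder. Investigators do not have to name the confounder, designate proxies for it, or model the bias. The argument rests on one observation: every effect adjusted for the confounder is a linear functional of the same unknown distribution of matched sets, and that distribution is close in relative entropy to one that the database determines.

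## Setup and causal estimands

Suppose that investigators have a catalogue of $M$ causal questions, where $M$ may be arbitrarily large. Question $j$ concerns a treatment $A_j\in\{0,1\}$ and an outcome $Y_j\in[0,1]$. Questions may share a treatment or an outcome, but need not. An individual's record is

$$O=(X,A_1,Y_1,\ldots,A_M,Y_M),$$

where $X$ denotes baseline covariates common to all questions. The law of $O$ in the target population is $P$. We treat $P$ as known until the section on estimation. All variables take values in standard Borel spaces.

Let $Y_j^a\in[0,1]$ be the potential outcome under an intervention that sets $A_j$ to $a$ and does not intervene on other treatments. The estimands are

$$\theta_j=\mathrm E[Y_j^1-Y_j^0],\qquad j=1,\ldots,M.$$

Trials $t=1,\ldots,K$ are conducted on questions $j_1,\ldots,j_K$. The choice of $j_t$ may depend on earlier results. Trial $t$ reports one estimate $\hat\chi_t\in[-1,1]$, transported to the target population if necessary.

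By *random selection* we mean that the $j_t$ are independent uniform draws from the catalogue and that, given these draws, the trials are independent. We evaluate estimates $\hat\theta_1,\ldots,\hat\theta_M$ by

$$\operatorname{Risk}(\hat\theta)=\frac1M\sum_{j=1}^M\mathrm E(\hat\theta_j-\theta_j)^2 .$$

When $M$ is much larger than $K$, nearly every term concerns a question without a trial.

We write $\mathrm{KL}$ for relative entropy and use natural logarithms. The letters $c$ and $C$ denote positive universal constants.

## Identification in the trials and their emulations

**Identifiability conditions:** We assume the first two conditions throughout.

*(i) Consistency:* $Y_j=Y_j^a$ whenever $A_j=a$.

*(ii) Valid benchmarks:* given $j_t$ and the earlier questions and results, $\hat\chi_t$ has mean $\theta_{j_t}$ and variance at most $1/n$.

The difference in means from a trial that samples $n$ individuals from the target population and randomizes half to each arm satisfies *(ii)*. For a transported estimate, $n\ge1$ is an effective sample size.

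The next two conditions concern an unmeasured covariate $U$ and a number $\eta\in(0,1/2]$.

*(iii) Positivity given $(X,U)$:* for every $j$, $\ \eta\le\Pr[A_j=1\mid X,U]\le1-\eta$ almost surely.

*(iv) Exchangeability given $(X,U)$:* for every $j$ and $a$, $\ Y_j^a\perp\!\!\!\perp A_j\mid(X,U)$.

**Identification:** An analyst who had measured $U$ could compute

$$\phi_j(U)=\mathrm E\big[\mathrm E[Y_j\mid X,U,A_j=1]-\mathrm E[Y_j\mid X,U,A_j=0]\big].$$

We denote the residual bias of that analysis by $b_j(U)=\phi_j(U)-\theta_j$. It is zero under *(iii)* and *(iv)*. The ordinary emulation, which adjusts for $X$ alone, is denoted by $\phi_j$.

We measure the complexity of $U$ by its conditional mutual information with the entire record:

$$I(U)=\mathrm E\,\mathrm{KL}\big(P_{O\mid X,U}\,\|\,P_{O\mid X}\big).$$

If $U$ has at most $2^B$ values, then $I(U)\le B\log2$. A bound of this kind allows strong confounding of every question, as the following example shows.

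**An example:** Let $U=\pm1$ with equal probability, and let $\sigma_1,\ldots,\sigma_M$ be fixed signs. Given $U$, generate all treatments and binary potential outcomes independently, with

$$\Pr[A_j=1\mid U]=\tfrac12+\tfrac{\sigma_jU}{4},\qquad \Pr[Y_j^a=1\mid U]=\tfrac12+\tfrac U4-\tfrac{\sigma_j}{4}\big(a-\tfrac12\big).$$

Then $\theta_j=-\sigma_j/4$, but $A_j$ and $Y_j$ are independent fair coins. Every emulation reports no effect.

Now draw the signs independently and uniformly. Any method that combines trial results with the separate distributions of the pairs $(A_j,Y_j)$ has expected squared error at least $1/16$ on each untested question, however many trials are run. This includes every method that calibrates an emulation using only the estimates from earlier trial–emulation pairs. The method below uses the dependence between questions within individuals. In this example its risk tends to zero as $K$ grows, uniformly in $M$.

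## Benchmarking and joint analysis

### Benchmarking

**Matched sets:** Fix $\delta\in(0,1)$. Let $L$ be an independent random size with $\Pr[L\ge i]=(1-\delta)^i$ for $i=0,1,\ldots$. A *matched set* is a list $(X,L,O_1,\ldots,O_L)$. We consider two laws for it.

- Under $R_0$, draw $X$ and then draw $L$ independent records from $P_{O\mid X}$.
- Under $R_U$, draw $(X,U)$, draw $L$ independent records from $P_{O\mid X,U}$, and discard $U$.

The database determines $R_0$. The law $R_U$ describes the sets we would obtain if we could also match on the confounder.

For question $j$, let $T$ be the position of the first record with $A_j=a$. Define

$$g_{j,a}=(1-\delta)^{-T}\,Y_j(O_T),$$

with $g_{j,a}=0$ if the set contains no such record. The matched contrast is $g_j=g_{j,1}-g_{j,0}$.

**Lemma 1.** *If $U$ satisfies (iii) and $\delta\le\eta/2$, then for every $j$,*

$$\mathrm E_{R_U}g_j=\phi_j(U),\qquad \mathrm E_{R_U}g_j^2\le4,\qquad \mathrm{KL}(R_U\|R_0)\le I(U)/\delta .$$

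All proofs are in the Appendix.

**The logic of repeated benchmarking:** Each treatment has its own inverse probability weights, but one law $R_U$ serves every treatment. Under *(iv)*, each trial estimates one moment of that law. A discrepancy with a trial therefore tells us how to move a working law toward $R_U$. The initial distance is at most $I(U)/\delta$, so only a limited number of large corrections can be needed.

### Joint analysis

**The estimator:** Given $\delta$ and a number $d>0$, set $\alpha=\min\{1/16,\ \tfrac12\sqrt{dn/K}\}$. Maintain a working law $Q$ on matched sets, starting from $Q=R_0$. For a question $j$, proceed as follows.

1. *Stabilize.* If $\mathrm E_Qg_j^2\le4$, put $Q^j=Q$. Otherwise put $dQ^j\propto e^{-\mu g_j^2}\,dQ$, choosing $\mu>0$ so that $\mathrm E_{Q^j}g_j^2=4$.
2. *Estimate.* Report $m=\mathrm E_{Q^j}g_j$.
3. *Update.* If a trial of question $j$ then reports $\hat\chi$, put $\lambda=\alpha(\hat\chi-m)$ and replace $Q$ by the law proportional to $(1+\lambda g_j+\lambda^2g_j^2/2)\,dQ^j$. If there is no trial, leave $Q$ unchanged.

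To avoid tuning, run one copy for each pair of integers $r,s\ge1$, with $\delta=2^{-r}$ and $d=2^s$. Truncate the reported estimates to $[-1,1]$, retaining the untruncated values in step 3. Average the truncated estimates with weights proportional to $2^{-r-s}e^{-\mathcal L_{r,s}/8}$. Here $\mathcal L_{r,s}$ is the sum of squared differences between that copy's truncated estimates and the trial results so far.

Let $\hat\psi_t(j)$ be the resulting estimate for question $j$ after $t-1$ trials. The final estimate is

$$\bar\psi_j=\frac1K\sum_{t=1}^K\hat\psi_t(j).$$

It depends only on $P$, $K$, $n$, and the questions and results of the trials.

**Theorem 1.** *Let $U$ be any covariate satisfying (iii), and put $D=\{1+I(U)\}/\eta$.*

*(a) However the trials are selected,*

$$\sum_{t=1}^K\mathrm E\{\hat\psi_t(j_t)-\theta_{j_t}\}^2\le2\sum_{t=1}^K\mathrm E\,b_{j_t}(U)^2+C\Big(D+\sqrt{DK/n}\Big).$$

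*(b) Under random selection,*

$$\operatorname{Risk}(\bar\psi)\le\frac2M\sum_{j=1}^Mb_j(U)^2+C\left(\frac DK+\sqrt{\frac D{nK}}\right).$$

*If $U$ also satisfies (iv), the terms involving $b_j(U)$ vanish.*

The bounds hold for all such $U$ at once. Thus, the joint analysis is nearly as accurate as adjustment for any covariate that the investigators failed to measure, at a cost determined by that covariate's information. In part (a), each estimate is made before the corresponding trial reports. With exact benchmarks ($n=\infty$) and condition *(iv)*, the expected number of these estimates that err by more than $\varepsilon$ is at most $CD/\varepsilon^2$, however long the program continues.

**Continuous confounders:** Suppose that $U\in[0,1]^p$ satisfies *(iii)* and *(iv)*, and that each $\mathrm E[Y_j^a\mid X,U=u]$ is $\Lambda$-Lipschitz in $u$ for the maximum norm, with $\Lambda\ge1$. Coarsen each coordinate into $\lceil\Lambda\sqrt K\rceil$ equal intervals.

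Coarsening preserves positivity. Any two averages of an outcome regression over one cell differ by at most $K^{-1/2}$, so the squared residual bias is at most $4/K$. Theorem 1(b) therefore holds without the bias term, with

$$D=\{1+p\log\lceil\Lambda\sqrt K\rceil\}/\eta .$$

Up to the logarithm, the number of trials needed grows at most linearly with the dimension of the confounder.

**The number of trials that is necessary:** Suppose that each trial samples $n$ individuals from the target population, randomizes half to each arm, and records $X$ and its own treatment and outcome. Allow a procedure to know $P$, $B$, and $\eta$, to select trials adaptively, and to use their individual-level data.

For a given catalogue and law $P$, consider the minimax risk over all causal models with that law in which some $U$ with at most $2^B$ values satisfies *(iii)* and *(iv)*. Let $\mathcal R(B,\eta,K,n)$ be its supremum over catalogues and laws that admit such a model.

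**Theorem 2.** *For all integers $B,K\ge1$, all even $n\ge2$, and all $\eta\in(0,1/4]$,*

$$c\min\left\{1,\frac B{\eta K}+\sqrt{\frac B{\eta nK}}\right\}\le\mathcal R(B,\eta,K,n)\le C\min\left\{1,\frac B{\eta K}+\sqrt{\frac B{\eta nK}}\right\}.$$

Up to constants, a small root mean squared error $\varepsilon$ can therefore be guaranteed exactly when both

$$K\gtrsim\frac{B}{\eta\varepsilon^2}\qquad\text{and}\qquad nK\gtrsim\frac{B}{\eta\varepsilon^4}.$$

Enlarging the trials cannot make up for having too few of them. Conversely, sufficiently many trials of any fixed size drive the error to zero. The lower bound also shows that some limit on the confounder is necessary: when $B\ge\eta K$, the worst-case risk is bounded away from zero.

**Attributing a discrepancy:** With one trial, a discrepancy may be due to confounding in the emulation or to selective participation in the trial [2]. Many trials can separate these explanations under an additional assumption.

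Suppose that every trial may have a participation bias, but that this bias has mean zero given the question and the earlier questions and results. Because $|\hat\chi_t|\le1$, condition *(ii)* still holds with $n=1$. Under *(iii)* and *(iv)*, Theorem 1(a) then shows that $\phi_{j_t}-\hat\psi_t(j_t)$ estimates the confounding bias of each emulation. Likewise, $\hat\chi_t-\hat\psi_t(j_t)$ estimates each trial's error from participation and sampling. The average squared error of both is at most $C(D/K+\sqrt{D/K})$. This argument does not cover a participation bias shared by the trials.

## Estimation and inference

### Joint analysis with a finite database

Suppose now that we observe $N$ independent records, independent of the trials, and run the estimator with their empirical distribution in place of $P$.

**Theorem 3.** *Suppose that $U$ has at most $2^B$ values, with $B\ge1$, and satisfies (iii) and (iv). Suppose also that $(X,U)$ has at most $k$ values. Under random selection,*

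$$\operatorname{Risk}(\bar\psi)\le C\left[\frac B{\eta K}+\sqrt{\frac B{\eta nK}}+\frac1{\eta N}+\left\{\frac{k\log(2KN)}{\eta N}\right\}^2\right].$$

The last two terms reflect sampling variability and sparse strata. Both problems would also affect a stratified analysis in which $U$ had been measured. The bound remains free of $M$.

### Benchmarking the joint analysis

Investigators can assess the accuracy of the joint analysis without assuming anything about $U$. Select $K$ further trials at random. Split each into independent halves with unbiased estimates $\hat\chi_t'$ and $\hat\chi_t''$, each with variance at most $2/n$. For $\beta\in(0,1)$, define

$$\hat\Delta=\frac1K\sum_{t=K+1}^{2K}(\hat\chi'_t-\bar\psi_{j_t})(\hat\chi''_t-\bar\psi_{j_t}),\qquad \bar\Delta=2\max(\hat\Delta,0)+\frac8{\beta K}+\frac6{n\sqrt{\beta K}} .$$

**Theorem 4.** *Let $\gamma\in(0,1)$. Whatever the confounding, with probability at least $1-\beta$ the intervals $\bar\psi_j\pm\sqrt{\bar\Delta/\gamma}$ contain $\theta_j$ for at least a fraction $1-\gamma$ of the catalogue. Moreover,*

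$$\mathrm E\bar\Delta\le3\operatorname{Risk}(\bar\psi)+\frac{16}{\beta K}+\frac{12}{n\sqrt{\beta K}} .$$

For fixed $\beta$ and $\gamma$, the expected squared width is at most a constant times the bound in Theorem 1(b). The intervals therefore shrink when a confounder with little information explains the bias, and they remain valid when none does.

### Other observational analyses

The updating procedure also applies to richer records and other estimands in $[-1,1]$, such as effects of sustained treatment strategies with loss to follow-up.

**Proposition.** *Let $P$ be known and $U\in\{0,1\}^B$. Suppose that, for each question, investigators can specify a statistic $g_j\in[-1,1]$ of a fixed number $L$ of independent copies of $(O,U)$, and let $b_j$ be its bias for $\theta_j$. Under (ii) and random selection, there is an estimator that does not observe $U$ and has risk at most*

$$\frac2M\sum_jb_j^2+\frac{64LB}K+16\sqrt{\frac{LB}{nK}} .$$

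Thus, trials can reproduce any analysis that would have been nearly unbiased in moderate samples had $U$ been recorded. We do not claim that this more general bound is sharp.

## Discussion

We have given a sharp answer to the question that motivates benchmarking in [2]. Trials of some treatments can correct emulations of others, and the number needed is determined by the information in the confounder, the degree of positivity, and the desired accuracy.

Much of the literature on combining randomized and observational data concerns a treatment that has been randomized. It includes limits on borrowing from a possibly biased estimate [3], sensitivity analysis for such borrowing [4], extrapolation of a parametric bias function across covariate values [5], and extension to long-term outcomes under latent unconfoundedness or proxy conditions [6, 7].

The methods closest in purpose to ours calibrate a new observational estimate using discrepancies from control questions or earlier trials [8–10]. They learn the size or distribution of the bias. Our example shows that summaries of this kind can leave an error that never vanishes, even with one binary confounder.

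Other work seeks to recover a shared confounder from observational data alone, using factor models or conditional independence restrictions [11, 12]. Identification in that approach needs further structure [13]. We impose no such restrictions and use trials in their place. Entropy constraints on a confounder have been used to narrow the bounds for a single effect [14]. To our knowledge, neither the rate in Theorem 2 nor consistency for untested treatments under its conditions has been established before.

Our proofs use several existing ideas. The update and its analysis adapt exponentiated-gradient regression [15]. A similar relative entropy argument limits the number of corrections in private query answering [16], and online learning has been applied to synthetic controls [17]. The quadratic factor comes from Catoni [18], unbiased random truncation from simulation methods [19], and the averaging over tuning parameters from prediction with expert advice [20]. Copies that share a latent variable also appear in the inflation technique [21]. Theorem 4 follows the risk-estimation approach of Robins and van der Vaart [22], and the lower bound uses Assouad's method [23]. Our contribution is the representation of all adjusted effects by one law of matched sets, together with the matching upper and lower bounds.

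The results have limitations. They control average error and cannot certify a particular untested question. Extending them to an entire catalogue uses random selection, which requires that every question in it could be studied in a trial. The sharp rate concerns point treatments with a common set of baseline covariates, and the finite-database bound assumes discrete strata. Finally, the constants are not optimized, and we have not shown that the required integrals over matched sets can be computed efficiently.

Within these limits, the results bear on the design of benchmarking programs. They favor selecting trials at random from the questions to be answered, running enough distinct trials, and emulating them jointly on the same individuals.

## Appendix

### A. Proof of Lemma 1

Condition on $(X,U)$. Write $\pi=\Pr[A_j=a\mid X,U]$ and $\nu=\mathrm E[Y_j\mid X,U,A_j=a]$. The first record with $A_j=a$ exists and has position $i$ with probability $(1-\delta)^i(1-\pi)^{i-1}\pi$. On that event its outcome has mean $\nu$. Hence

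$$\mathrm E[g_{j,a}\mid X,U]=\nu\sum_{i\ge1}(1-\pi)^{i-1}\pi=\nu,$$

and, because $\pi\ge2\delta$,

$$\mathrm E[g_{j,a}^2\mid X,U]\le\sum_{i\ge1}\frac{(1-\pi)^{i-1}\pi}{(1-\delta)^i}=\frac\pi{\pi-\delta}\le2 .$$

Both $g_{j,a}$ are nonnegative, so $g_j^2\le g_{j,1}^2+g_{j,0}^2$. This proves the first two claims.

For the third, retain $(X,U)$ in both sampling schemes, with the records under $R_0$ drawn independently of $U$ given $X$. By the chain rule, the relative entropy between the extended laws is $\mathrm E[L]\,I(U)\le I(U)/\delta$. Discarding $U$ cannot increase it. ∎

### B. Proofs of Theorem 1 and the Proposition

We first analyze one copy of the procedure on an arbitrary probability space.

**Lemma 2.** *Let $R_0$ be a probability law, and suppose that each $g_j$ satisfies either $|g_j|\le2$ or $R_0(g_j=0)>0$. Then steps 1–3 are well defined. Let $m_t$ be the estimate for $j_t$ made before trial $t$. If a fixed law $R$ satisfies $\mathrm{KL}(R\|R_0)\le d$ and $\mathrm E_Rg_{j_t}^2\le4$ for all $t$, then*

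$$\sum_t\mathrm E(m_t-\theta_{j_t})^2\le2\sum_t\mathrm E(\mathrm E_Rg_{j_t}-\theta_{j_t})^2+64d+16\sqrt{dK/n}.$$

*Proof.* All update factors are positive, so every working law is equivalent to $R_0$. Fix a round and write $g=g_{j_t}$ and $Q'=Q^{j_t}$.

*Stabilization.* Suppose that $\mathrm E_Qg^2>4$, so that $Q(g=0)>0$. The ratio

$$\mathrm E_Q[g^2e^{-\mu g^2}]\big/\mathrm E_Q[e^{-\mu g^2}]$$

is continuous on $\mu>0$. It tends to $\mathrm E_Qg^2$ as $\mu\downarrow0$ and to zero as $\mu\to\infty$. The required $\mu$ therefore exists. With $z=\mathrm E_Qe^{-\mu g^2}$,

$$\mathrm E_R\log\frac{dQ'}{dQ}\ge-4\mu-\log z=\mathrm{KL}(Q'\|Q)\ge0. \tag{1}$$

If no stabilization is needed, the left side of (1) is zero.

*Update.* Let $F(x)=1+x+x^2/2$. For every real $x$, we have $F(x)\ge1/2$ and $F(x)F(-x)=1+x^4/4\ge1$. Consequently,

$$\log F(x)\ge-\log F(-x)\ge x-x^2/2 .$$

It follows that $\mathrm E_R\log F(\lambda g)\ge\lambda\mathrm E_Rg-2\lambda^2$. Since $\mathrm E_{Q'}g^2\le4$, we also have $\log\mathrm E_{Q'}F(\lambda g)\le\lambda m_t+2\lambda^2$. The updated law $Q''$ thus satisfies

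$$\mathrm E_R\log\frac{dQ''}{dQ'}\ge\lambda(\mathrm E_Rg-m_t)-4\lambda^2. \tag{2}$$

*Summation.* The logarithms in (1) and (2) are $R$-integrable. Over all rounds, their expectations sum to $\mathrm E_R\log(dQ_{\rm final}/dR_0)$. This equals $\mathrm{KL}(R\|R_0)-\mathrm{KL}(R\|Q_{\rm final})$ and is at most $d$. Hence, for every sequence of trial results,

$$\sum_t(\hat\chi_t-m_t)(\mathrm E_Rg_{j_t}-m_t)\le\frac d\alpha+4\alpha\sum_t(\hat\chi_t-m_t)^2 .$$

Put $e_t=\theta_{j_t}-m_t$ and $f_t=\mathrm E_Rg_{j_t}-\theta_{j_t}$. Both are bounded and are determined before trial $t$ reports. Condition *(ii)* gives

$$\sum_t\mathrm E[e_t(e_t+f_t)]\le\frac d\alpha+4\alpha\sum_t\mathrm Ee_t^2+\frac{4\alpha K}n .$$

Using $e_tf_t\ge-(e_t^2+f_t^2)/2$ and $4\alpha\le1/4$, we obtain

$$\sum_t\mathrm Ee_t^2\le2\sum_t\mathrm Ef_t^2+\frac{4d}\alpha+\frac{16\alpha K}n .$$

Substituting the value of $\alpha$ completes the proof. ∎

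**Lemma 3.** *Let $m_t^{r,s}$ be the truncated estimate from copy $(r,s)$. For every $r,s\ge1$,*

$$\sum_t\mathrm E\{\hat\psi_t(j_t)-\theta_{j_t}\}^2\le\sum_t\mathrm E(m_t^{r,s}-\theta_{j_t})^2+8(r+s)\log2 .$$

*Proof.* Let $H_t$ be the total unnormalized weight after $t$ trials, so that $H_0=1$. The function $x\mapsto e^{-x^2/8}$ is concave on $[-2,2]$. By Jensen's inequality,

$$H_t/H_{t-1}\le\exp\big[-\{\hat\chi_t-\hat\psi_t(j_t)\}^2/8\big].$$

Since $H_K$ is at least the weight of copy $(r,s)$,

$$\sum_t\{\hat\chi_t-\hat\psi_t(j_t)\}^2\le\sum_t(\hat\chi_t-m_t^{r,s})^2+8(r+s)\log2 .$$

Take expectations. By *(ii)*, the conditional variances of the $\hat\chi_t$ appear on both sides and cancel. ∎

*Proof of Theorem 1.* We may assume that $D<\infty$. Choose $r$ and $s$ with $\eta/4<2^{-r}\le\eta/2$ and $4D\le2^s<8D$. By Lemma 1, the law $R=R_U$ meets the conditions of Lemma 2 for copy $(r,s)$, and $\mathrm E_Rg_j-\theta_j=b_j(U)$.

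Truncation cannot increase the error. Because $D\ge1/\eta\ge2$, we have $(r+s)\log2\le\log(32D^2)\le3D$. Lemmas 2 and 3 now give part (a), with remainder at most $536D+46\sqrt{DK/n}$.

Under random selection, $j_t$ is uniform and independent of the function $\hat\psi_t(\cdot)$. Therefore

$$\mathrm E\{\hat\psi_t(j_t)-\theta_{j_t}\}^2=\operatorname{Risk}(\hat\psi_t).$$

Convexity gives $\operatorname{Risk}(\bar\psi)\le K^{-1}\sum_t\operatorname{Risk}(\hat\psi_t)$, and part (b) follows. ∎

*Proof of the Proposition.* Let $R$ be the law of $L$ independent copies of $(O,U)$. Let $R_0$ be the law of $L$ independent records, each given an independent uniform label in $\{0,1\}^B$. Then

$$\mathrm{KL}(R\|R_0)=L\,\mathrm E\log\{2^B\Pr(U\mid O)\}\le LB .$$

Apply Lemma 2 with $d=LB$, and average the estimates as in the proof of Theorem 1(b). ∎

### C. Proof of Theorem 2

The upper bound follows from Theorem 1(b), the inequality $I(U)\le B\log2$, and the fact that the zero estimator has risk at most one. We prove the lower bound with constant $X$.

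**The observed law.** Let $q=2\lfloor1/(4\eta)\rfloor$. Then $q\ge2$ is even and $1/(4\eta)\le q\le1/(2\eta)$. Fix an odd positive integer $\ell$.

A *block* consists of a uniform variable $V\in\{1,\ldots,q\}$ and independent uniform signs $W_1,\ldots,W_\ell$. Its questions are the pairs $(v,i)$, with treatment and outcome

$$A_v=1\{V=v\},\qquad Y_{v,i}=A_v(1+W_i)/2 .$$

Let $P$ be the law of $B$ independent blocks. There are $G=Bq\ge B/(4\eta)$ treatments and $M=G\ell$ questions.

**The causal models.** Assign a sign $\sigma_j$ to each question. Within a block, put $h_v(W)=\operatorname{sign}(\sum_i\sigma_{v,i}W_i)$ and $\epsilon_v=(-1)^v$. Generate a confounder $U\in\{-1,1\}$ by

$$\Pr[U=u\mid V=v,W]=\tfrac12+\tfrac u8\{\epsilon_v+h_v(W)\}.$$

This leaves the observed law unchanged. Since $\sum_v\epsilon_v=0$ and $\mathrm Eh_v(W)=0$, the variable $U$ is uniform, and

$$\Pr[A_v=1\mid U=u]=\frac{1+u\epsilon_v/4}{q}\in\left[\frac{3\eta}2,\frac58\right].$$

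Thus *(iii)* holds.

Set $Y^0_{v,i}=0$. Set $Y^1_{v,i}=Y_{v,i}$ when $A_v=1$, and otherwise draw it independently from the law of $Y_{v,i}$ given $(A_v=1,U)$. Then *(i)* and *(iv)* hold. Repeating the construction independently in each block gives a confounder with $2^B$ values.

Let $\kappa=\mathrm E|\sum_iW_i|/\ell$. The sum has second moment $\ell$ and fourth moment at most $3\ell^2$. Hölder's inequality therefore gives $(3\ell)^{-1/2}\le\kappa\le\ell^{-1/2}$. By symmetry, $\mathrm E[W_ih_v(W)]=\sigma_{v,i}\kappa$, so

$$\mathrm E[Y_{v,i}\mid A_v=1,U=u]=\frac12+\frac{u\sigma_{v,i}\kappa}{2(4+u\epsilon_v)} .$$

Averaging over $u$ yields

$$\theta_{v,i}=\tfrac12-\epsilon_v\sigma_{v,i}\rho,\qquad\rho=\kappa/30 .$$

A trial of question $j$ observes zeros in the control arm and Bernoulli$(\theta_j)$ outcomes in the treated arm. Its law depends on the signs only through $\sigma_j$.

**The risk bound.** Fix a procedure. Let $\mathbb P_\sigma$ be the law of all its choices and observations, and let $K_j$ be the number of trials it assigns to question $j$. Let $\sigma^{(j)}$ denote $\sigma$ with sign $j$ reversed, and put $\tau_{\sigma,j}=\mathrm{TV}(\mathbb P_\sigma,\mathbb P_{\sigma^{(j)}})$.

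The two experiments can be coupled to agree until question $j$ is first selected. Hence $\tau_{\sigma,j}\le\mathrm E_\sigma K_j$.

The relative entropy between the two Bernoulli laws is at most their chi-squared divergence, $16\rho^2/(1-4\rho^2)\le17\rho^2$. The chain rule and Pinsker's inequality give

$$\tau_{\sigma,j}^2\le\tfrac{17}2n\rho^2\,\mathrm E_\sigma K_j .$$

Let $\bar\tau$ be the average of $\tau_{\sigma,j}$ over $\sigma$ and $j$. Using $\sum_jK_j\le K$, Jensen's inequality, and $\rho^2\le1/(900\ell)$,

$$\bar\tau\le\min\left\{\frac K{G\ell},\ \sqrt{\frac{17nK}{1800\,G\ell^2}}\right\}.$$

Choose $\ell$ to be the smallest odd integer that is at least $\ell_0=\min\{2K/G,\sqrt{nK/G}\}$. Then $\bar\tau\le1/2$ and $\ell\le3\max(1,\ell_0)$.

For any real $x$, $(x-\rho)^2+(x+\rho)^2\ge2\rho^2$. The average of the squared errors for question $j$ under $\sigma$ and $\sigma^{(j)}$ is therefore at least $\rho^2(1-\tau_{\sigma,j})$. Averaging over $\sigma$ and $j$ shows that some model has risk at least

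$$\frac{\rho^2}2\ge\frac1{5400\,\ell}\ge\frac1{16200}\min\left\{1,\ \max\left(\frac G{2K},\sqrt{\frac G{nK}}\right)\right\}.$$

Since $G\ge B/(4\eta)$, the result follows. ∎

### D. Proof of Theorem 3

Partition the $N$ records into strata defined by $(X,U)$. Write $N_{xu}$ and $N_x$ for the corresponding counts. Call a nonempty stratum *bad* if, for one of the $K$ selected questions, either treatment arm contains less than a fraction $\eta/2$ of its records. Let $w$ be the fraction of records in bad strata.

**Sparse strata.** Given the strata, a Chernoff bound and a union bound show that stratum $(x,u)$ is bad with probability at most $2K e^{-\eta N_{xu}/8}$. This is at most $1/N$ when $N_{xu}\ge N_0=(8/\eta)\log(2KN)$.

Smaller strata contain at most $kN_0$ records in total. The fraction of records in larger bad strata lies in $[0,1]$ and has mean at most $1/N$. Thus

$$\mathrm Ew^2\le2(kN_0/N)^2+2/N. \tag{3}$$

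The event $w>1/2$ has probability at most $4\mathrm Ew^2$, and every squared error of the combined estimator is at most four. That event contributes at most $16\mathrm Ew^2$ to the average squared error over the $K$ rounds.

**A comparison law.** Condition on the database, including its values of $U$, and on $j_1,\ldots,j_K$. Condition *(ii)* continues to hold. Suppose that $w\le1/2$, and choose $r$ with $\eta/8<\delta=2^{-r}\le\eta/4$.

Let $R$ select a stratum that is not bad, with probability proportional to its size, and draw a matched set from it with replacement. The calculation in Lemma 1 gives $\mathrm E_Rg_{j_t}^2\le4$ for every $t$.

The law of $X$ under $R$ is at most twice its empirical law. The chain rule and convexity of relative entropy then give

$$\mathrm{KL}(R\|R_0)\le\log2+\frac2\delta\sum_{x,u}\frac{N_{xu}}N\log\frac{N_x}{N_{xu}}\le\log2+\frac{2B\log2}\delta\le\frac{12B}\eta .$$

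The middle step bounds the empirical conditional entropy of $U$ by $B\log2$.

Apply Lemmas 2 and 3 with $12B/\eta\le2^s<24B/\eta$. The conditional average squared error over the rounds is at most

$$\frac2K\sum_t(\mathrm E_Rg_{j_t}-\theta_{j_t})^2+C\left(\frac B{\eta K}+\sqrt{\frac B{\eta nK}}\right). \tag{4}$$

**Its error.** For each question $j$, define a stratum contrast as follows. If both arms of that question contain at least a fraction $\eta/2$ of the stratum, use the difference in sample means. Otherwise use the true stratum effect. Let $\tilde\theta_j$ be the average of these contrasts with weights $N_{xu}/N$.

All contrasts lie in $[-1,1]$, and $\mathrm E_Rg_{j_t}$ is their average over the strata that are not bad. Hence $|\mathrm E_Rg_{j_t}-\tilde\theta_{j_t}|\le2w$.

Now condition only on the strata and the values of $A_j$. By *(iv)*, the contrasts are independent and unbiased for the stratum effects, with variances at most $1/(\eta N_{xu})$. The empirical average of the stratum effects has mean $\theta_j$ and variance at most $1/N$. Therefore

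$$\mathrm E(\tilde\theta_j-\theta_j)^2\le\frac1{\eta N}+\frac1N .$$

Take expectations in (4), use (3), and pass to $\bar\psi$ as in the proof of Theorem 1(b). ∎

### E. Proof of Theorem 4

Condition on the estimates $\bar\psi_j$. Put $e_j=\bar\psi_j-\theta_j$ and $\Delta=M^{-1}\sum_je_j^2$. The summands of $\hat\Delta$ are independent with mean $\Delta$. Since $|e_j|\le2$, their second moments are at most

$$M^{-1}\sum_j(e_j^2+2/n)^2\le8\Delta+8/n^2 .$$

By Chebyshev's inequality, with probability at least $1-\beta$,

$$\Delta-\hat\Delta\le\sqrt{\frac{8(\Delta+n^{-2})}{\beta K}}\le\frac\Delta2+\frac4{\beta K}+\frac3{n\sqrt{\beta K}} .$$

On this event $\Delta\le\bar\Delta$, so at most a fraction $\gamma$ of the questions have $e_j^2>\bar\Delta/\gamma$.

The same variance bound gives

$$\mathrm E[\max(\hat\Delta,0)\mid\bar\psi]\le\Delta+\sqrt{8(\Delta+n^{-2})/K}\le\frac{3\Delta}2+\frac4K+\frac3{n\sqrt K}.$$

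Substituting into the definition of $\bar\Delta$ and taking expectations proves the second claim. ∎
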